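\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ghat}{\widehat{G}}
\newcommand{\Dc}{\Delta^{\circ}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gab}[2]{\mathscr{G}(#1,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\vol}{\operatorname{d}(\Delta)}
\newcommand{\volt}{\operatorname{\tilde d}(\Delta)}

\title{A direct proof of the duality principle\\ for regular Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jakobsen and Lemvig proved that a Gabor system along a closed subgroup of the
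phase space of a locally compact abelian group is a frame exactly when the
adjoint system is a Riesz family with the same bounds. We obtain both
implications, with these bounds, by inserting two test functions into one pair
of Plancherel identities. The argument needs no dual window, no Janssen
representation, no Poisson summation and no space of well-localized windows.
Bessel duality is the case of lower bound zero, and the Wexler--Raz relations
follow by polarization. Proofs of the density theorems are included.
\end{abstract}

\section{Introduction}

Let $G$ be a second countable locally compact abelian (LCA) group with dual
$\ghat$, both written multiplicatively. A point $\chi=(x,\omega)$ of the phase
space $\Xi=G\times\ghat$ acts on $\cH=L^2(G)$ by the time-frequency shift
\[
  \pi(\chi)f(t)=\omega(t)f(tx^{-1}).
\]
A window $g\in\cH$ and a closed subgroup $\Delta\subset\Xi$ determine the regular
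Gabor system $\Gab{g}{\Delta}=\{\pi(\nu)g\}_{\nu\in\Delta}$. The adjoint group
$\Dc$ consists of the points $\mu\in\Xi$ for which $\pi(\mu)$ commutes with every
$\pi(\nu)$, $\nu\in\Delta$.

The \emph{duality principle} compares analysis along $\Delta$ with synthesis
along $\Dc$. With the Haar measures of Section~\ref{sec:lca}, it says that
\begin{equation}\label{eq:frame}
  A\norm{f}^2\le\int_\Delta\abs{\ip{f}{\pi(\nu)g}}^2\,d\nu\le B\norm{f}^2
  \qquad\text{for all } f\in\cH
\end{equation}
if and only if
\begin{equation}\label{eq:riesz}
  A\norm{a}^2\le\Bigl\lVert\int_{\Dc}a(\mu)\pi(\mu)g\,d\mu\Bigr\rVert^2
  \le B\norm{a}^2\qquad\text{for all } a\in C_c(\Dc).
\end{equation}
Here $\norm{a}$ is the norm in $L^2(\Dc)$. For arbitrary closed subgroups this is
the main theorem of Jakobsen and Lemvig \cite[Theorem~6.5]{JL}. They also prove
the case $A=0$, called Bessel duality, the Wexler--Raz relations, and the
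following density theorems, in which $\vol$ is the measure of $\Xi/\Delta$ and a
discrete $\Delta$ carries the counting measure.
\begin{enumerate}[(a)]
\item A frame $\Gab{g}{\Delta}$ can exist only if $\vol<\infty$.
\item For discrete $\Delta$, it can exist only if $\vol\le1$.
\item The total Riesz families $\Gab{g}{\Delta}$ are precisely the frames for
  which $\Delta$ is a uniform lattice and $\vol=1$.
\end{enumerate}
We prove all of these statements in the same generality. The simplification
concerns the duality theorems. The density theorems already have short proofs in
\cite{JL}, and we follow those closely.

For separable lattices in euclidean space the duality principle is due to
Daubechies, Landau and Landau \cite{DLL}, Janssen \cite{Ja}, and Ron and Shen
\cite{RS}. It was anticipated by work of Rieffel \cite{Ri}, and the theory was
extended to non-separable lattices in \cite{FK,FZ}. The proof in \cite{JL} has
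three stages. First, Bessel duality is derived from the fundamental identity of
Gabor analysis and from properties of the Feichtinger algebra. Second, the
Wexler--Raz relations convert dual frames into biorthogonal systems. Third,
frames and Riesz sequences are characterized by the existence of such dual
systems. The shortest earlier treatment that we know, by Gr\"ochenig and
Koppensteiner \cite{GK}, concerns lattices in $\mathbb R^{2d}$. It has the same
three stages, and for the precise bounds it appeals to an adaptation of Janssen's
proof. Jakobsen and Luef \cite{JLu} treat multi-window super systems, again by
way of the fundamental identity and the Wexler--Raz relations. Enstad and Luef
\cite{EL} derive Bessel duality for lattices from bimodules over von Neumann
algebras.

Our proof passes directly between \eqref{eq:frame} and \eqref{eq:riesz}. To a
function $F\colon\Dc\to\cH$ we attach vectors $F_\chi\in\cH$ and scalar functions
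$a_j$ on $\Dc$. Lemma~\ref{lem:key} says that each term of \eqref{eq:frame},
evaluated at $F_\chi$ and integrated over $\Xi/\Delta$, equals the corresponding
term of \eqref{eq:riesz}, evaluated at $a_j$ and summed over $j$. One choice of
$F$ leaves a single $a_j$, and gives
\eqref{eq:frame}$\Rightarrow$\eqref{eq:riesz}. Another choice makes $F_\chi$ a
multiple of $\pi(\chi)^*f$ for a prescribed $f$, and gives the converse. The only
tools are Plancherel's theorem, Weil's formula and the orthogonality relations
for the short-time Fourier transform.

Averaging over $\Xi/\Delta$ against an auxiliary window is an old device; it goes
back to \cite{DLL,Ja} and is used in \cite[Theorem~6.4]{JL}. The closest argument
to ours is the proof of Bessel duality in \cite[Section~3]{GK}, which its authors
trace to \cite{DLL}. That proof contains, for lattices, the identity
\eqref{eq:key2} for our first choice of $F$, and then estimates the integrand
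pointwise using a Schwartz window. What we add is the use of vector-valued $F$,
the exact evaluation \eqref{eq:key1} in place of that estimate, and the second
choice of $F$. This last step, which we have not found in the literature, yields
the lower frame bound without constructing a dual window.

Sections~\ref{sec:lca} and~\ref{sec:frames} fix notation and recall standard
facts. Section~\ref{sec:gabor} contains the key lemma, Section~\ref{sec:density}
the density theorems, and Section~\ref{sec:duality} the duality theorems. The
equivalence of \eqref{eq:frame} and \eqref{eq:riesz} is Theorem~\ref{thm:main},
whose proof depends only on Sections~\ref{sec:lca} and~\ref{sec:gabor}.

\section{Harmonic analysis on LCA groups}\label{sec:lca}

The facts about LCA groups used here can be found in \cite{Fo,ReSt}. We give $G$
and $\ghat$ dual Haar measures and $\Xi$ their product. Identity elements are
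denoted by $e$, and inner products are linear in the first variable.

The map $\pi$ is strongly continuous and unitary-valued. For $\chi=(x,\omega)$
and $\mu=(\alpha,\beta)$, the operator $\pi(\chi)\pi(\mu)$ is a unimodular
multiple of $\pi(\chi\mu)$, and
\begin{equation}\label{eq:comm}
  \pi(\chi)\pi(\mu)=\sigma(\chi,\mu)\,\pi(\mu)\pi(\chi),
  \qquad \sigma(\chi,\mu)=\omega(\alpha)\overline{\beta(x)}.
\end{equation}
The short-time Fourier transform $\mathcal V_gf(\chi)=\ip{f}{\pi(\chi)g}$
satisfies the orthogonality relations \cite{Gr}
\begin{equation}\label{eq:moyal}
  \ip{\mathcal V_{g_1}f_1}{\mathcal V_{g_2}f_2}_{L^2(\Xi)}
  =\ip{f_1}{f_2}\ip{g_2}{g_1},\qquad f_1,f_2,g_1,g_2\in\cH.
\end{equation}
They follow from the theorems of Plancherel and Fubini, because
$\mathcal V_gf(x,\cdot)$ is the Fourier transform of
$t\mapsto f(t)\overline{g(tx^{-1})}$.

Throughout, $\Delta$ is a closed subgroup of $\Xi$ with a Haar measure $d\nu$.
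The Haar measure $d\dot\chi$ on $\Xi/\Delta$ is normalized by Weil's formula
\begin{equation}\label{eq:weil}
  \int_\Xi H(\chi)\,d\chi
  =\int_{\Xi/\Delta}\int_\Delta H(\chi\nu)\,d\nu\,d\dot\chi,
  \qquad H\in L^1(\Xi).
\end{equation}
Its total mass $\vol$ is finite exactly when $\Xi/\Delta$ is compact. As in
\cite{JL}, we put $\volt=\vol$ in that case and $\volt=1$ otherwise. We identify
$\Delta$-periodic functions on $\Xi$ with functions on $\Xi/\Delta$.

By \eqref{eq:comm}, $\mu\in\Dc$ means that the character $\sigma(\cdot,\mu)$ is
trivial on $\Delta$. Thus $\sigma$ puts $\Xi/\Delta$ and $\Dc$ in Pontryagin
duality, and we give $\Dc$ the measure $d\mu$ dual to $d\dot\chi$. In particular,
$\Dc$ is discrete exactly when $\Xi/\Delta$ is compact, and then $d\mu$ is
$\vol^{-1}$ times the counting measure. For $c\in C_c(\Dc)$, Plancherel's theorem
reads
\begin{equation}\label{eq:planch}
  \int_{\Xi/\Delta}\abs{\widehat c(\chi)}^2\,d\dot\chi
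  =\int_{\Dc}\abs{c(\mu)}^2\,d\mu,
  \quad\text{where}\quad
  \widehat c(\chi)=\int_{\Dc}\overline{\sigma(\chi,\mu)}\,c(\mu)\,d\mu,
\end{equation}
and the functions $\widehat c$ are dense in $L^2(\Xi/\Delta)$. Applied to each
coordinate in an orthonormal basis, \eqref{eq:planch} extends to $\cH$-valued
functions.

\section{Frame theory}\label{sec:frames}

Let $\Lambda$ be a closed subgroup of $\Xi$ with a Haar measure. Analysis and
synthesis along $\Lambda$ are given, for $f\in\cH$ and $a\in L^1(\Lambda)$, by
\[
  C_{g,\Lambda}f=\mathcal V_gf|_\Lambda,\qquad
  D_{g,\Lambda}a=\int_\Lambda a(\nu)\pi(\nu)g\,d\nu .
\]
The $L^2(\Lambda)$-norm $\norm{C_{g,\Lambda}f}$ is allowed to be infinite. The
system $\Gab{g}{\Lambda}$ is \emph{Bessel} with bound $B$ if
$\norm{C_{g,\Lambda}f}^2\le B\norm{f}^2$ for all $f$. It is a \emph{frame} with
bounds $0<A\le B$ if also $\norm{C_{g,\Lambda}f}^2\ge A\norm{f}^2$. Two Bessel
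systems with windows $g,h$ are \emph{dual frames} if
$\ip{C_{g,\Lambda}f_1}{C_{h,\Lambda}f_2}=\ip{f_1}{f_2}$ for all $f_1,f_2$; by the
Cauchy--Schwarz inequality, both are then frames.

The system is a \emph{basic Riesz family} with bounds $0<A\le B$ if
\[
  A\norm{a}^2\le\norm{D_{g,\Lambda}a}^2\le B\norm{a}^2
  \qquad\text{for all } a\in L^1(\Lambda)\cap L^2(\Lambda).
\]
Since $\norm{D_{g,\Lambda}a}\le\norm{g}\norm{a}_{L^1}$, it is enough to test either
inequality on $C_c(\Lambda)$, or on integrable simple functions as in \cite{JL}.
Multiplying the Haar measure by $t>0$ multiplies these bounds by $t$.

We have $\ip{D_{g,\Lambda}a}{f}=\int_\Lambda a\,\overline{C_{g,\Lambda}f}\,d\nu$.
Hence the upper Riesz inequality is equivalent to the Bessel property with the
same $B$, and when it holds, $D_{g,\Lambda}$ extends to $C_{g,\Lambda}^*$. A Bessel
system is therefore a basic Riesz family exactly when $C_{g,\Lambda}$ is onto
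$L^2(\Lambda)$. It is \emph{total}, meaning that its span is dense, exactly when
$C_{g,\Lambda}$ is injective. So a total Riesz family is the same as a frame whose
analysis operator is onto.

\section{Gabor systems}\label{sec:gabor}

From now on we abbreviate
\[
  C_g=C_{g,\Delta},\qquad D_g=D_{g,\Dc}.
\]
Note that the two operators belong to different groups. For $f,g\in\cH$ put
\begin{equation}\label{eq:phi}
  \varphi_{f,g}(\chi)=\norm{C_g\pi(\chi)^*f}^2
  =\int_\Delta\abs{\ip{f}{\pi(\chi\nu)g}}^2\,d\nu\in[0,\infty].
\end{equation}
This function is $\Delta$-periodic, and it is lower semicontinuous by Fatou's
lemma. If $C_g$ is bounded, it is bounded and continuous.

\subsection{The key lemma}

Fix an orthonormal basis $u_1,u_2,\dots$ of $\cH$. For a continuous, compactly
supported function $F\colon\Dc\to\cH$, define
\[
  F_\chi=\int_{\Dc}\pi(\mu)^*\pi(\chi)^*F(\mu)\,d\mu\in\cH,
  \qquad a_j(\mu)=\ip{u_j}{F(\mu)}.
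\]
Each $a_j$ lies in $C_c(\Dc)$. Neither $F_\chi$ nor $a_j$ involves a window.

\begin{lemma}\label{lem:key}
For every such $F$ and every $g\in\cH$,
\begin{align}
  \int_{\Xi/\Delta}\norm{F_\chi}^2\,d\dot\chi&=\sum_j\norm{a_j}^2,
  \label{eq:key1}\\
  \int_{\Xi/\Delta}\norm{C_gF_\chi}^2\,d\dot\chi&=\sum_j\norm{D_ga_j}^2.
  \label{eq:key2}
\end{align}
The integrands are $\Delta$-periodic, and both sums are finite.
\end{lemma}

\begin{proof}
Taking adjoints in \eqref{eq:comm} gives
\begin{equation}\label{eq:Fchi}
  F_\chi=\pi(\chi)^*\widehat\Phi(\chi),
  \qquad\text{where } \Phi(\mu)=\pi(\mu)^*F(\mu).
\end{equation}
Hence $\norm{F_\chi}=\norm{\widehat\Phi(\chi)}$. Since
$\norm{\Phi(\mu)}^2=\sum_j\abs{a_j(\mu)}^2$, Plancherel's theorem gives
\eqref{eq:key1}, with a finite sum. The sum in \eqref{eq:key2} is then finite as
well, because $\norm{D_ga_j}^2\le m\norm{g}^2\norm{a_j}^2$, where $m$ is the measure
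of the support of $F$.

Now let $K(\chi)=\ip{F_\chi}{g}$. Expanding $F(\mu)=\sum_j\overline{a_j(\mu)}u_j$,
we find
\[
  K(\chi)=\int_{\Dc}\ip{F(\mu)}{\pi(\chi)\pi(\mu)g}\,d\mu
  =\sum_j\ip{u_j}{\pi(\chi)D_ga_j};
\]
the partial sums under the integral are dominated by $\norm{F(\mu)}\norm{g}$. By
\eqref{eq:moyal}, the terms on the right are mutually orthogonal in $L^2(\Xi)$
and have norms $\norm{D_ga_j}$. Thus
\[
  \int_\Xi\abs{K(\chi)}^2\,d\chi=\sum_j\norm{D_ga_j}^2 .
\]
On the other hand, \eqref{eq:Fchi}, the periodicity of $\widehat\Phi$ and
\eqref{eq:phi} give
\[
  \int_\Delta\abs{K(\chi\nu)}^2\,d\nu
  =\int_\Delta\abs{\ip{\widehat\Phi(\chi)}{\pi(\chi\nu)g}}^2\,d\nu
  =\norm{C_gF_\chi}^2 .
\]
Weil's formula for $\abs{K}^2$ is therefore \eqref{eq:key2}.
\end{proof}

We shall use two choices of $F$.

\medskip\noindent
\emph{First choice.} Given $a\in C_c(\Dc)$, let $F(\mu)=\overline{a(\mu)}\,u_1$.
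Then $a_1=a$ and all other $a_j$ vanish, so
\begin{equation}\label{eq:first}
  \int_{\Xi/\Delta}\norm{F_\chi}^2\,d\dot\chi=\norm{a}^2,\qquad
  \int_{\Xi/\Delta}\norm{C_gF_\chi}^2\,d\dot\chi=\norm{D_ga}^2 .
\end{equation}

\noindent
\emph{Second choice.} Given a unit vector $f\in\cH$ and $c\in C_c(\Dc)$, let
$F(\mu)=c(\mu)\pi(\mu)f$. Then $F_\chi=\widehat c(\chi)\pi(\chi)^*f$ by
\eqref{eq:Fchi}, so, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:second}
  \int_{\Xi/\Delta}\abs{\widehat c}^2\,d\dot\chi=\sum_j\norm{a_j}^2,\qquad
  \int_{\Xi/\Delta}\abs{\widehat c}^2\varphi_{f,g}\,d\dot\chi
  =\sum_j\norm{D_ga_j}^2 .
\end{equation}

\begin{remark}
Two familiar ideas appear here. The substitution
$F(\mu)\mapsto\pi(\mu)^*F(\mu)$ is the one behind Fell's absorption principle. For
discrete $\Dc$, the last sum in \eqref{eq:second} is, up to normalization, the
quadratic form of the entrywise product of the Gram matrix of $\Gab{f}{\Dc}$ and
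the conjugate Gram matrix of $\Gab{g}{\Dc}$. Its expansion as a sum of squares is
the usual proof of Schur's product theorem. Neither theorem is needed below.
\end{remark}

\section{Density results}\label{sec:density}

The arguments of this section are, with small changes, those of
\cite[Proposition~3.3 and Section~5]{JL}.

\begin{theorem}\label{thm:cocompact}
If $\Gab{g}{\Delta}$ is a frame with bounds $A$ and $B$, then $\Xi/\Delta$ is
compact and $A\vol\le\norm{g}^2\le B\vol$.
\end{theorem}

\begin{proof}
For a unit vector $f$ we have $A\le\varphi_{f,g}\le B$, while \eqref{eq:weil} and
\eqref{eq:moyal} give $\int_{\Xi/\Delta}\varphi_{f,g}\,d\dot\chi=\norm{g}^2$.
\end{proof}

\begin{theorem}\label{thm:density}
Equip $\Delta$ with the counting measure if it is discrete.
\begin{enumerate}[(i)]
\item If $\Delta$ is discrete and $\Gab{g}{\Delta}$ is a frame, then $\Delta$ is a
  uniform lattice, that is, discrete and co-compact, and $\vol\le1$.
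\item $\Gab{g}{\Delta}$ is a total Riesz family if and only if it is a frame,
  $\Delta$ is a uniform lattice, and $\vol=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Co-compactness follows from Theorem~\ref{thm:cocompact}. By the periodicity of
\eqref{eq:phi}, the invertible operator $S=C_g^*C_g$ commutes with $\pi(\nu)$ for
$\nu\in\Delta$. For $g_0=S^{-1/2}g$, the operator $C_{g_0}=C_gS^{-1/2}$ is thus an
isometry, and Theorem~\ref{thm:cocompact} gives $\norm{g_0}^2=\vol$. The orthogonal
projection $P=C_{g_0}C_{g_0}^*$ of $\ell^2(\Delta)$ onto the range of $C_g$ satisfies
\[
  \norm{P\delta_\nu}^2=\norm{\pi(\nu)g_0}^2=\vol\qquad\text{for all }\nu\in\Delta .
\]
Hence $\vol\le1$, with equality exactly when $C_g$ is onto.

(ii) By the last sentence and Section~\ref{sec:frames}, it remains to show that a
Riesz family can exist only for discrete $\Delta$. Apply the lower Riesz
inequality to the indicator of a relatively compact open neighbourhood of $e$ in
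$\Delta$, of measure $m$. This gives $Am\le\norm{g}^2m^2$, so
$m\ge A/\norm{g}^2$. By outer regularity $\{e\}$ has positive measure. Compact
subsets of $\Delta$ are then finite, so $\Delta$ is discrete.
\end{proof}

\section{Duality results}\label{sec:duality}

Both theorems of this section come from \eqref{eq:first} and \eqref{eq:second},
and neither depends on the other.

\subsection{The Wexler--Raz biorthogonality relations}

These relations originate in \cite{WR}; the following form is
\cite[Theorem~6.1]{JL}.

\begin{theorem}\label{thm:WR}
Two Bessel systems $\Gab{g}{\Delta}$ and $\Gab{h}{\Delta}$ are dual frames if and
only if
\begin{equation}\label{eq:WR}
  \ip{h}{\pi(\mu)g}=\volt\,\delta_{\mu,e}\qquad\text{for all }\mu\in\Dc .
\end{equation}
Either condition forces $\Xi/\Delta$ to be compact.
\end{theorem}

\begin{proof}
Dual frames force compactness by Theorem~\ref{thm:cocompact}. So does
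\eqref{eq:WR}: its left side is continuous in $\mu$, so $\{e\}$ is open in $\Dc$.
We may therefore assume that $d\mu$ is $\vol^{-1}$ times the counting measure.
Then \eqref{eq:WR} says that $\ip{\pi(\mu)h}{\pi(\mu')g}=\vol\,\delta_{\mu,\mu'}$ for
$\mu,\mu'\in\Dc$, or equivalently that
\begin{equation}\label{eq:WR2}
  \ip{D_ha}{D_ga}=\norm{a}^2\qquad\text{for all } a\in C_c(\Dc).
\end{equation}
Polarizing \eqref{eq:key2} in the window, on which $C_g$ depends antilinearly and
$D_g$ linearly, gives
\begin{equation}\label{eq:polar}
  \int_{\Xi/\Delta}\ip{C_gF_\chi}{C_hF_\chi}\,d\dot\chi=\sum_j\ip{D_ha_j}{D_ga_j}.
\end{equation}
For dual frames the integrand is $\norm{F_\chi}^2$, and the first choice of $F$
gives \eqref{eq:WR2}.

Conversely, assume \eqref{eq:WR2} and let $\norm{f}=1$. The function
$\psi(\chi)=\ip{C_g\pi(\chi)^*f}{C_h\pi(\chi)^*f}$ is a linear combination of the
four functions $\varphi_{f,h+i^kg}$, so it is bounded, continuous and
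$\Delta$-periodic. The second choice of $F$ gives
\[
  \int_{\Xi/\Delta}\abs{\widehat c}^2\psi\,d\dot\chi=\sum_j\norm{a_j}^2
  =\int_{\Xi/\Delta}\abs{\widehat c}^2\,d\dot\chi .
\]
The functions $\widehat c$ are dense in $L^2(\Xi/\Delta)$, so $\psi\equiv1$. At
$\chi=e$ this reads $\ip{C_gf}{C_hf}=\norm{f}^2$, and polarization in $f$ finishes
the proof.
\end{proof}

\subsection{The duality principle}

\begin{theorem}\label{thm:main}
Let $\Delta$ be any closed subgroup of $G\times\ghat$, let $g\in L^2(G)$, and let
$0\le A\le B<\infty$. The following are equivalent:
\begin{enumerate}[(i)]
\item $A\norm{f}^2\le\norm{C_gf}^2\le B\norm{f}^2$ for all $f\in L^2(G)$;
\item $A\norm{a}^2\le\norm{D_ga}^2\le B\norm{a}^2$ for all $a\in C_c(\Dc)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Make the first choice of $F$, apply (i) to $F_\chi$, and
integrate over $\Xi/\Delta$. By \eqref{eq:first}, the result is (ii).

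(ii)$\Rightarrow$(i). Let $\norm{f}=1$ and write $\varphi=\varphi_{f,g}$, so that
$\varphi(e)=\norm{C_gf}^2$. Make the second choice of $F$, apply (ii) to $a_j$,
and sum over $j$. By \eqref{eq:second}, the result is
\begin{equation}\label{eq:weight}
  A\int_{\Xi/\Delta}\abs{w}^2\,d\dot\chi
  \le\int_{\Xi/\Delta}\abs{w}^2\varphi\,d\dot\chi
  \le B\int_{\Xi/\Delta}\abs{w}^2\,d\dot\chi
\end{equation}
for all $w=\widehat c$ with $c\in C_c(\Dc)$.

These $w$ are dense in $L^2(\Xi/\Delta)$. Fatou's lemma, along an almost
everywhere convergent approximating sequence, extends the upper inequality to all
$w\in L^2(\Xi/\Delta)$. Taking indicator functions, we see that $\{\varphi>B\}$ is
a null set. It is also open, by lower semicontinuity, and hence empty. In
particular $\norm{C_gf}^2\le B$.

As $f$ was arbitrary, $C_g$ is bounded, so $\varphi$ is bounded and continuous.
The lower inequality in \eqref{eq:weight} now extends to all
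$w\in L^2(\Xi/\Delta)$ as well. Thus $\{\varphi<A\}$ is an open null set, hence
empty, and $\norm{C_gf}^2\ge A$.
\end{proof}

We finish by recording Theorems~6.4 and~6.5 of \cite{JL} in their original
normalization.

\begin{corollary}\label{cor:JL}
Let $\Delta$ be any closed subgroup of $G\times\ghat$, let $g\in L^2(G)$, and let
$0<A\le B<\infty$.
\begin{enumerate}[(i)]
\item $\Gab{g}{\Delta}$ has Bessel bound $B$ if and only if $\Gab{g}{\Dc}$ has
  Bessel bound $B$ with respect to $d\mu$.
\item $\Gab{g}{\Delta}$ is a frame with bounds $A$ and $B$ if and only if
  $\Gab{g}{\Dc}$ is a basic Riesz family with bounds $\volt A$ and $\volt B$ with
  respect to $\volt\,d\mu$. In that case $\Xi/\Delta$ is compact, and
  $\volt\,d\mu$ is the counting measure on $\Dc$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Section~\ref{sec:frames}, part (i) is Theorem~\ref{thm:main} with lower bound
zero. The equivalence in (ii) is Theorem~\ref{thm:main} with the measure on $\Dc$
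rescaled. Compactness follows from Theorem~\ref{thm:cocompact}.
\end{proof}

The case $A=B$ shows that $\Gab{g}{\Delta}$ is a tight frame with bound $A$ exactly
when $\Gab{g}{\Dc}$ is orthogonal and $\norm{g}^2=\vol A$.

\end{document}
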